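\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{On the Galois conjugates of the global dimension of a fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the formal codegrees of a spherical fusion category from below in terms of the conductors of the characters of its dimension field. The inequality is an equality for infinitely many categories. It implies that the global dimension, in a single complex embedding, bounds its own degree. It also implies that spherical fusion categories of bounded global dimension, or of bounded rank, are finite in number once finitely many subfields of the dimension field are excluded.
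\medskip

{\em Keywords: Fusion category, global dimension, formal codegree, Gauss sum.}
\end{abstract}

\maketitle

\section{Introduction}

This article concerns two finiteness problems for fusion categories. We obtain results valid in every rank and every range of dimensions. We do not solve either problem completely; \S\ref{open} describes what is left.

\subsection{Terminology and notation}

The ground field is $\BC$, and our terminology is that of \cite{DGNO}. Unless we say otherwise, $\C$ is a spherical fusion category. We write $\O(\C)$ for its set of simple objects, $r=|\O(\C)|$ for its rank, $d$ for its dimension function, and
\[
D=\dim(\C)=\sum_{X\in\O(\C)}d(X)^2 .
\]
The {\em dimension field} of $\C$ is $K=K(\C):=\BQ(d(X)\mid X\in\O(\C))$. It is a real abelian extension of $\BQ$.

Each irreducible representation $E$ of $K_0(\C)\otimes\BC$ has a {\em formal codegree} $f_E>0$, see \S\ref{codeg}. Both $D$ and $\FPdim(\C)$ are formal codegrees.

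\subsection{Global dimension versus Frobenius-Perron dimension}

A bound on $\FPdim(\C)$ leaves finitely many possibilities for $\C$. The global dimension is harder to control, because $D$ may be small while some of its Galois conjugates are very large. The following questions go back to Ostrik \cite{O1,O4}.
\begin{enumerate}
\item[(A)] Given $x$, are there finitely many spherical fusion categories with $D\le x$?
\item[(B)] Given $r$, are there finitely many fusion categories of rank $r$?
\end{enumerate}
Schopieray \cite{S2} proved that for $x<\sqrt5$ only finitely many dimensions occur in (A). Question (B) has a positive answer for modular categories \cite{BNRW} and for braided ones \cite{JMNR}. For recent work on (B) in small rank see \cite{DPP}.

\subsection{The conductor inequality}

\subsubsection{Informal discussion}
The number $1/D$ is a normalized Gauss sum of the center $\Z(\C)$. It is a matrix coefficient of the vector that corresponds to the unit object in the modular representation. The diagonal matrices move this vector in the same way as $\Gal(K/\BQ)$ moves the dimension function. So the vector splits into equal parts indexed by the characters of $K$. A part of large conductor exhibits square root cancellation, just as a classical Gauss sum does. If $K$ is large, most parts have large conductor, and therefore $D$ is large.

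\subsubsection{Definition and main results}
We regard a character $\chi$ of $\Gal(K/\BQ)$ as a primitive Dirichlet character and denote its conductor by $\fc(\chi)$.

\begin{definition}
For an abelian number field $K$ put
\[
\beta(K):=\frac1{[K:\BQ]}\sum_{\chi}\frac1{\fc(\chi)},
\]
where $\chi$ runs over all characters of $\Gal(K/\BQ)$.
\end{definition}

\begin{theorem}\label{main}
Let $\C$ be a spherical fusion category with dimension field $K$. Then
\[
\sum_E\frac1{f_E^2}\ \le\ \frac1{D^2}\sum_{Y\in\O(\Z(\C)),\ \theta_Y=1}d(Y)^2\ \le\ \beta(K).
\]
\end{theorem}

Both inequalities are equalities for the adjoint subcategory of $\C(\mathfrak{sl}_2,p-2)$, for every prime $p\ge5$ (Example~\ref{verlinde}).

\begin{theorem}\label{degree}
Let $f$ be any formal codegree of $\C$, for instance $f=D$. Then
\[
[K:\BQ]\le 4f^4\qquad\text{and}\qquad [K:\BQ]\le c_\varepsilon f^{2+\varepsilon}\quad\text{for every }\varepsilon>0,
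\]
where $c_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

In particular, the global dimensions lying in a bounded interval have bounded degree. This statement does not require a spherical structure (Corollary~\ref{nonsph}).

\subsection{Some other results}

\subsubsection{Finiteness away from finitely many fields}
Let $\F(M)$ be the set of real abelian number fields of prime degree and conductor at most $M$. This set is finite.

\begin{theorem}\label{finite}
\begin{enumerate}
\item[(i)] Let $x\ge1$. There are finitely many spherical fusion categories with $D\le x$ whose dimension field contains no member of $\F(8x^2)$.
\item[(ii)] For every $r$ there is a number $M(r)$ with the following property. There are finitely many spherical fusion categories of rank $r$ whose dimension field contains no member of $\F(M(r))$.
\end{enumerate}
\end{theorem}

The dimension field is allowed to vary in both statements.

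\subsubsection{Categories of odd dimension}
We call $D$ {\em odd} if its norm is an odd integer. For odd $D$ and quadratic $K$ no field has to be excluded.

\begin{theorem}\label{odd}
Suppose that $D$ is odd and $[K:\BQ]=2$. Let $D'$ be the image of $D$ under the nontrivial automorphism of $K$. Then $D'\le D^5$. Consequently, for every $x$ there are finitely many such categories with $D\le x$.
\end{theorem}

\subsection{Earlier work and what remains open}\label{open}

The closest predecessor of Theorem~\ref{main} is Ostrik's inequality $\sum_Ef_E^{-2}\le\frac12(1+D^{-1})$ from \cite{O3}. Its right-hand side always exceeds $1/2$, whereas $\beta(K)\to0$ as $[K:\BQ]\to\infty$.

The idea of playing the twists of $\Z(\C)$ against the conductor of $K$ is also due to Ostrik \cite{O1,O3}. It was developed for particular fusion rings by Larson \cite{Lar} and Schopieray \cite{S1}. Those arguments estimate how many roots of unity are needed to write a given irrational number. We use the representation of $SL_2(\BZ/N)$ instead. The Galois orbit of the dimension character is also central to \cite{S2}.

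Lemma~\ref{vanishing} is an elementary relative of the theory of conductors for $GL_2$, cf.\ \cite{Ca}. The induction in the proof of Theorem~\ref{finite}(ii) is Landau's argument \cite{La} for finite groups.

Theorem~\ref{finite} reduces (A), and (B) for spherical categories, to dimension fields that contain one of finitely many fields. Apart from the case covered by Theorem~\ref{odd}, we do not treat these. Example~\ref{limit} shows that Theorem~\ref{main} alone cannot do so.

\subsection{Organization}

In \S\ref{prelim} we state the known results that we use. \S\ref{sl2} contains a lemma on representations of $SL_2(\BZ/N)$. Theorems~\ref{main} and~\ref{degree} are proved in \S\ref{ineq}, Theorem~\ref{finite} in \S\ref{fin}, and Theorem~\ref{odd} in \S\ref{oddsec}. In Appendix~\ref{app} we estimate $\beta(K)$.

\section{Preliminaries}\label{prelim}

\subsection{Dimensions and formal codegrees}\label{codeg}

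For $X\in\O(\C)$ the number $d(X)=d(X^*)$ is a nonzero totally real cyclotomic integer \cite{ENO}. Hence $D$ is totally positive.

Let $E$ be an irreducible representation of $K_0(\C)\otimes\BC$. The central element $\sum_{X\in\O(\C)}\operatorname{Tr}_E(X)X^*$ acts on $E$ by a scalar $f_E$, the formal codegree of $E$. This scalar is a positive algebraic integer, and
\begin{equation}\label{class}
\sum_E\frac{\dim E}{f_E}=1,
\end{equation}
see \cite{O2,O3}. In particular $f_E\ge1$. Note also that $\sum_E\dim E\le r$.

\subsection{The center}

The category $\Z(\C)$ is modular, of dimension $D^2$, and both of its Gauss sums equal $D$, see \cite{Mu} and \cite[\S6.2]{DGNO}. Let $F:\Z(\C)\to\C$ be the forgetful functor and $I$ its adjoint. Then $d(F(Y))=d(Y)$ and $d(I(X))=D\,d(X)$. Therefore
\begin{equation}\label{samefield}
K=\BQ(d(Y)\mid Y\in\O(\Z(\C))).
\end{equation}

By \cite{O3}, there are pairwise non-isomorphic simple objects $Y_E\in\Z(\C)$ such that
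\begin{equation}\label{YE}
I(\be)=\bigoplus_E\,(\dim E)\,Y_E,\qquad d(Y_E)=\frac D{f_E}.
\end{equation}
In particular, every formal codegree lies in $K$.

By \cite{NS1}, the Frobenius-Schur indicators of $X\in\O(\C)$ are given by
\begin{equation}\label{FS}
\nu_n(X)=\frac1D\sum_{Y\in\O(\Z(\C))}[F(Y):X]\,d(Y)\,\theta_Y^n .
\end{equation}
One has $\nu_1(X)=\delta_{X,\be}$. Moreover, $\nu_2(X)=\pm1$ if $X\simeq X^*$, and $\nu_2(X)=0$ otherwise. The equality $\nu_1(\be)=1$ reads $\sum_E(\dim E)\,\theta_{Y_E}/f_E=1$. Comparing it with \eqref{class} we get
\begin{equation}\label{boson}
\theta_{Y_E}=1\quad\text{for all }E.
\end{equation}

\subsection{The modular representation}\label{modrep}

Let $V$ be the Hermitian space with orthonormal basis $\O(\Z(\C))$. Our inner products are linear in the first argument. Let $e\in V$ be the basis vector given by the unit object.

Let $s$ be the $S$-matrix of $\Z(\C)$, with the conventions of \cite{NS2}, divided by $D$. Let $t=\operatorname{diag}(\theta_Y)$, and let $N$ be the order of $t$. Both matrices are unitary, $te=e$, and the $Y$-coordinate of $se$ is $d(Y)/D$.

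In $SL_2(\BZ/N)$ put
\[
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
h(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\]
For $a\in(\BZ/N)^\times$ let $\sigma_a$ be the automorphism $\zeta_N\mapsto\zeta_N^a$ of $\BQ(\zeta_N)$.

\begin{theorem}[\cite{NS2}, \cite{DLN}]\label{cong}
\begin{enumerate}
\item[(i)] There is a representation $\rho$ of $SL_2(\BZ/N)$ on $V$ with $\rho(w)=s$ and $\rho(u(1))=t$.
\item[(ii)] The entries of $s$ lie in $\BQ(\zeta_N)$. The matrix $G_a:=\rho(h(a))$ is a signed permutation matrix, and $\sigma_a(s)=G_as=sG_a^{-1}$.
\end{enumerate}
\end{theorem}

The symmetry in (ii) originates in \cite{CG}. By \eqref{samefield} and (ii), $K\subset\BQ(\zeta_N)$. We will also use the Cauchy theorem of \cite{BNRW}: $N$ and the norm of $D$ have the same prime divisors.

\subsection{Known finiteness theorems}

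\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] {\em (\cite{ENO})} There are finitely many fusion categories with a given bound on the Frobenius-Perron dimension. Each has finitely many spherical structures.
\item[(ii)] {\em (\cite{O4})} There are finitely many spherical fusion categories with a given global dimension.
\end{enumerate}
\end{theorem}

\section{A lemma on representations of $SL_2(\BZ/N)$}\label{sl2}

In this section $\rho$ is any unitary representation of $SL_2(\BZ/N)$. Let
\[
P=\frac1N\sum_{y\in\BZ/N}\rho(u(y))
\]
be the orthogonal projection onto the vectors fixed by $u(1)$.

\begin{lemma}\label{vanishing}
Let $\chi$ be a character of $(\BZ/N)^\times$. Suppose that $Pv=v$ and that $\rho(h(a))v=\chi(a)v$ for all $a$. Then
\begin{enumerate}
\item[(i)] $P\rho(w)v$ is multiplied by $\chi(a)^{-1}$ under $\rho(h(a))$;
\item[(ii)] $\|P\rho(w)v\|^2\le\|v\|^2/\fc(\chi)$.
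\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\rho(h(a))$ commutes with $P$, and $h(a)w=wh(a^{-1})$. This gives (i).

Let us prove (ii). Put $\varphi(x)=\langle\rho(\bar u(x))v,v\rangle$. Since $w^{-1}u(y)w=\bar u(-y)$,
\begin{equation}\label{average}
\|P\rho(w)v\|^2=\frac1N\sum_{x\in\BZ/N}\varphi(x).
\end{equation}
If $a=1+xy$ is invertible, then multiplying the matrices shows that
\[
\bar u(x)\,u(y)=u(y/a)\,h(a^{-1})\,\bar u(x/a).
\]
Apply both sides to $v$ and take the inner product with $v$. Since $v$ is fixed by every $u(y)$, we obtain
\begin{equation}\label{functional}
\varphi(x)=\overline{\chi(a)}\,\varphi(x/a)\qquad\text{for every invertible }a\in1+x\cdot\BZ/N .
\end{equation}

For a divisor $g$ of $N$ let $\Omega_g=\{x\in\BZ/N\mid\gcd(x,N)=g\}$. Suppose that $\fc(\chi)$ does not divide $g$. Then there is an invertible $a\equiv1\pmod g$ with $\chi(a)\ne1$. Every $x\in\Omega_g$ generates the ideal $g\cdot\BZ/N$, so \eqref{functional} holds for this $a$ and all $x\in\Omega_g$. Division by $a$ permutes $\Omega_g$. Summing \eqref{functional} over $\Omega_g$ therefore gives $\sum_{x\in\Omega_g}\varphi(x)=0$.

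So in \eqref{average} we may keep only those $x$ that are divisible by $\fc(\chi)$. There are $N/\fc(\chi)$ of them, and $|\varphi(x)|\le\|v\|^2$ for each.
\end{proof}

\section{The conductor inequality}\label{ineq}

We return to the notation of \S\ref{modrep}. Put $\Gamma=\Gal(K/\BQ)$ and $m=|\Gamma|$. Now $P$ is the projection of $V$ onto the span of the simple objects with trivial twist.

\subsection{The Galois orbit of the unit object}

\begin{lemma}\label{orbit}
The vector $G_a^{-1}e$ depends only on $\sigma:=\sigma_a|_K$. Denote it by $v_\sigma$. Then
\begin{enumerate}
\item[(i)] the $Y$-coordinate of $sv_\sigma$ is $\sigma(d(Y)/D)$;
\item[(ii)] the vectors $v_\sigma$, $\sigma\in\Gamma$, are orthonormal and fixed by $t$;
\item[(iii)] $G_b^{-1}v_\sigma=v_{\sigma_b\sigma}$ for all $b\in(\BZ/N)^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{cong}(ii), $sG_a^{-1}e=\sigma_a(se)$. The coordinates of $se$ lie in $K$, and $s$ is invertible. This proves the first assertion and (i). Statement (iii) is then clear.

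Since $h(a)$ normalizes the group of all $u(y)$ and $te=e$, each $v_\sigma$ is fixed by $t$. Each $v_\sigma$ is a basis vector up to sign. So $v_\sigma$ and $v_\tau$ are orthogonal unless $v_\sigma=\pm v_\tau$. In the latter case (i) with $Y=\be$ gives $\sigma(D)=\pm\tau(D)$. The sign is $+$ because $D$ is totally positive. Now (i) shows that $\sigma(d(Y))=\tau(d(Y))$ for all $Y$, so $\sigma=\tau$ by \eqref{samefield}.
\end{proof}

Thus $V_0:=\operatorname{span}\{v_\sigma\}$ is the regular representation of $\Gamma$. For $v\in V_0$ write $v=\sum_\chi v^\chi$, where $\chi$ runs over the characters of $\Gamma$ and $G_av^\chi=\chi(\sigma_a)v^\chi$.

\begin{proposition}\label{key}
For every $v\in V_0$ one has
\[
\|Psv\|^2\le\sum_\chi\frac{\|v^\chi\|^2}{\fc(\chi)} .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{vanishing} applies to each $v^\chi$. By part (i) of that lemma the vectors $Psv^\chi$ are pairwise orthogonal. Part (ii) bounds their norms.
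\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{degree}}

Apply Proposition~\ref{key} to $v=e=v_1$. Since $V_0$ is the regular representation, $\|e^\chi\|^2=1/m$ for every $\chi$. Hence
\[
\frac1{D^2}\sum_{\theta_Y=1}d(Y)^2=\|Pse\|^2\le\beta(K).
\]
By \eqref{YE} and \eqref{boson}, the left-hand side contains the terms $f_E^{-2}$, one for each $E$. All its terms are positive. This proves Theorem~\ref{main}.

In particular $f^{-2}\le\beta(K)$ for every formal codegree $f$. By Proposition~\ref{betabound}, $\beta(K)\le2m^{-1/2}$ and $\beta(K)\le C_\eta m^{-1+\eta}$ for every $\eta>0$. The first estimate gives $m\le4f^4$. The second gives $m\le(C_\eta f^2)^{1/(1-\eta)}$ for $\eta<1$. Taking $\eta$ small and using $f\ge1$, we get Theorem~\ref{degree}. \hfill\qedsymbol

\begin{corollary}\label{nonsph}
Let $\C$ be any fusion category, not necessarily pivotal. The number field generated by the squared norms of its simple objects has degree at most $64\dim(\C)^4$. In particular, so does $\BQ(\dim(\C))$.
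\end{corollary}

\begin{proof}
The spherical extension $\C^{sph}$ has dimension $2\dim(\C)$. The squared norms of simple objects of $\C$ are squares of dimensions of simple objects of $\C^{sph}$, see \cite[\S2.4]{DGNO}. Apply Theorem~\ref{degree} to $\C^{sph}$.
\end{proof}

\subsection{Examples}

\begin{example}\label{verlinde}
Let $p\ge5$ be a prime and $\C=\C(\mathfrak{sl}_2,p-2)_{ad}$. The formal codegrees are $p/(4\sin^2(\pi j/p))$ for $1\le j\le(p-1)/2$. So
\[
\sum_Ef_E^{-2}=\frac{16}{p^2}\sum_{j=1}^{(p-1)/2}\sin^4\frac{\pi j}p=\frac3p .
\]
The field $K$ is the maximal real subfield of $\BQ(\zeta_p)$. Each of its $(p-3)/2$ nontrivial characters has conductor $p$, so
\[
\beta(K)=\frac2{p-1}\Bigl(1+\frac{p-3}{2p}\Bigr)=\frac3p .
\]
Thus Theorem~\ref{main} is sharp for every $p$. Here the smallest formal codegree is asymptotic to $[K:\BQ]/2$. So the exponent $2+\varepsilon$ in Theorem~\ref{degree} cannot be replaced by a number less than $1$.
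\end{example}

\begin{example}
Suppose that $\C$ has rank $2$, with $X\otimes X=\be\oplus nX$ and $n\ge1$. Then $K=\BQ(\sqrt{n^2+4})$ has conductor at least $5$, so $\beta(K)\le3/5$. On the other hand, $\sum_Ef_E^{-2}=1-2/(n^2+4)$. Hence $n=1$. This recovers the main step of \cite{O1} for spherical categories.
\end{example}

\section{Finiteness theorems}\label{fin}

\subsection{Conjugates of a small formal codegree}

\begin{proposition}\label{close}
Suppose that $K$ contains no member of $\F(M)$. Then for every formal codegree $f$ and every $\sigma\in\Gamma$
\[
\Bigl|\frac1f-\frac1{\sigma(f)}\Bigr|\le\sqrt{2/M}.
\]
\end{proposition}

\begin{proof}
Let $\chi\ne1$ be a character of $\Gamma$. Some power of $\chi$ has prime order, and the conductor of that power divides $\fc(\chi)$. It cuts out a subfield of $K$ of prime degree. By assumption, this forces $\fc(\chi)>M$.

The vector $v=v_1-v_\sigma$ satisfies $\|v\|^2\le2$, and its component at the trivial character is zero. So $\|Psv\|^2\le2/M$ by Proposition~\ref{key}. Let $f=f_E$. By \eqref{YE}, \eqref{boson} and Lemma~\ref{orbit}(i), the $Y_E$-coordinate of $Psv$ is $1/f-1/\sigma(f)$.
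\end{proof}

For $x\ge1$ let $\Phi(x)$ be the set of algebraic integers of degree at most $4x^4$ all of whose conjugates lie in $(0,2x]$. The coefficients of their minimal polynomials are bounded, so $\Phi(x)$ is finite.

\begin{corollary}\label{Phi}
Suppose that $K$ contains no member of $\F(8x^2)$. Then every formal codegree $f\le x$ belongs to $\Phi(x)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{close}, $1/\sigma(f)\ge1/x-1/(2x)=1/(2x)$ for all $\sigma\in\Gamma$. Since $f\in K$, its degree is at most $4x^4$ by Theorem~\ref{degree}.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

(i) By Corollary~\ref{Phi}, $D\in\Phi(x)$. Now apply Theorem~\ref{known}(ii).

(ii) We define numbers $x_0\le x_1\le\dots\le x_r$ depending only on $r$. Put $x_0=1$. Given $x_j$, consider the finitely many numbers
\[
1-\sum_{i=1}^k\frac1{\phi_i},\qquad 0\le k\le r,\quad \phi_1,\dots,\phi_k\in\Phi(x_j).
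\]
Let $\delta_j$ be the smallest positive one, and put $x_{j+1}=\max(x_j,\,r/\delta_j)$. Finally, put $M(r)=8x_r^2$.

Let $\C$ have rank $r$, and suppose that $K$ contains no member of $\F(M(r))$. List the formal codegrees as $f_1\le\dots\le f_l$, repeating each $f_E$ exactly $\dim E$ times. Then $l\le r$, and $\sum_i1/f_i=1$ by \eqref{class}.

We show by induction that $f_j\le x_j$. Suppose this holds for the indices less than $j$. By Corollary~\ref{Phi}, $f_1,\dots,f_{j-1}\in\Phi(x_{j-1})$. The number $1-\sum_{i<j}1/f_i$ is positive, so
\[
\delta_{j-1}\le1-\sum_{i<j}\frac1{f_i}=\sum_{i\ge j}\frac1{f_i}\le\frac r{f_j}.
\]
Thus $f_j\le x_j$.

Since $\FPdim(\C)$ is a formal codegree, $\FPdim(\C)\le x_r$. Now apply Theorem~\ref{known}(i). \hfill\qedsymbol

\subsection{The limit of the method}

\begin{example}\label{limit}
Let $G=\BZ/5\BZ$. Consider the fusion ring with basis $G\cup\{X\}$ and relations
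\[
gX=Xg=X,\qquad X^2=\sum_{g\in G}g+5nX .
\]
Its formal codegrees are $5,5,5,5$ and $5+d_\pm^2$, where $d_\pm$ are the roots of $d^2=5nd+5$.

There are infinitely many $n\ge1$ for which $5n^2+4$ is a square. For these $n$ one has $\BQ(d_\pm)=\BQ(\sqrt5)$. All formal codegrees are at least $5$, so
\[
\sum_Ef_E^{-2}\le\frac15<\frac35=\beta(\BQ(\sqrt5)).
\]
Yet as $n\to\infty$, one of the numbers $5+d_\pm^2$ tends to $5$ and the other tends to infinity. We do not claim that these rings have categorifications, only that Theorem~\ref{main} does not exclude them.
\end{example}

\section{Categories of odd dimension}\label{oddsec}

In this section $D$ is odd. By the Cauchy theorem $N$ is odd, so the automorphism $\sigma_2$ is defined.

\subsection{The action of $\sigma_2$}

\begin{lemma}\label{nontrivial}
If $K\ne\BQ$, then $\sigma_2$ acts nontrivially on $K$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_2$ is trivial on $K$. By \eqref{FS}, $\nu_2(X)=\sigma_2(\nu_1(X))=\delta_{X,\be}$. So $\be$ is the only self-dual simple object of $\C$.

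Choose $\tau\ne1$ in $\Gamma$. Then $d$ and $\tau\circ d$ are distinct characters of $K_0(\C)$, so they are orthogonal:
\[
\sum_{X\in\O(\C)}d(X)\,\tau(d(X))=0 .
\]
The objects $X$ and $X^*$ contribute equally to this sum. Hence it has the form $1+2z$, where $z$ is an algebraic integer. This is a contradiction.
\end{proof}

\begin{lemma}\label{nu2}
One has $\sum_{X\in\O(\C)}\nu_2(X)\,d(X)=D/\sigma_2^{-1}(D)$.
\end{lemma}

\begin{proof}
By \eqref{FS}, the left-hand side equals
\[
\frac1D\sum_Yd(Y)^2\theta_Y^2=D\,\langle t^2se,se\rangle=D\,\langle\rho(\bar u(-2))e,e\rangle .
\]
If $x$ is invertible and $a=x^{-1}$, then $\bar u(x)=u(a)\,h(a)\,w\,u(a)$. Since $te=e$, Theorem~\ref{cong}(ii) gives
\[
\langle\rho(\bar u(x))e,e\rangle=\langle G_ase,e\rangle=\sigma_a(1/D).
\]
Take $x=-2$, and note that $\sigma_{-1}$ is trivial on the real field $K$.
\end{proof}

\begin{proposition}\label{oddineq}
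Let $\overline D=\prod_{\sigma\in\Gamma}\sigma(D)^{1/m}$. Then for every $\tau\in\Gamma$
\[
\tau(D)\le\bigl(\sigma_2^{-1}\tau(D)\bigr)^2\,\overline D .
\]
\end{proposition}

\begin{proof}
Apply $\tau$ to the identity of Lemma~\ref{nu2}. Since $|\nu_2(X)|\le1$, the Cauchy-Schwarz inequality gives
\[
\frac{\tau(D)}{\sigma_2^{-1}\tau(D)}\le\sqrt{r\,\tau(D)} .
\]
It remains to see that $r\le\overline D$. Each $d(X)$ is a nonzero algebraic integer, so its norm has absolute value at least $1$. By H\"older's inequality,
\[
r\le\sum_{X\in\O(\C)}\prod_{\sigma\in\Gamma}|\sigma(d(X))|^{2/m}\le\prod_{\sigma\in\Gamma}\sigma(D)^{1/m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{odd}}

By Lemma~\ref{nontrivial}, $\sigma_2$ restricts to the nontrivial element of $\Gamma$. Taking $\tau=\sigma_2|_K$ in Proposition~\ref{oddineq}, we get $D'\le D^2\sqrt{DD'}$, that is, $D'\le D^5$.

If $D\le x$, then $D$ is an algebraic integer of degree at most $2$ whose conjugates lie in $(0,x^5]$. There are finitely many such numbers, and Theorem~\ref{known}(ii) applies. \hfill\qedsymbol

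\appendix
\section{Sums of inverse conductors}\label{app}

We identify primitive Dirichlet characters with continuous characters of $\prod_p\BZ_p^\times$. For a finite set $A$ of such characters put $\Sigma(A)=\sum_{\chi\in A}1/\fc(\chi)$.

\begin{proposition}\label{betabound}
Let $A$ be a group of $m$ Dirichlet characters. Then
\begin{enumerate}
\item[(i)] $\Sigma(A)\le2\sqrt m$;
\item[(ii)] $\Sigma(A)\le C_\eta m^\eta$ for every $\eta>0$, where $C_\eta$ depends only on $\eta$.
\end{enumerate}
\end{proposition}

The proof of (ii) uses two lemmas.

\begin{lemma}\label{coset}
For a finite group $B$ of characters and any character $\chi_0$, one has $\Sigma(\chi_0B)\le\Sigma(B)$.
\end{lemma}

\begin{proof}
Let $T$ be a finite set of primes that contains all primes ramified in $\chi_0$ or in $B$. Let $n$ run over the positive integers with all prime factors in $T$. For $\chi$ unramified outside $T$,
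\[
\frac1{\fc(\chi)}=\prod_{q\in T}\Bigl(1-\frac1q\Bigr)\sum_{n:\ \fc(\chi)\mid n}\frac1n .
\]
The characters whose conductor divides $n$ form a group $H_n$. The set $\chi_0B\cap H_n$ is either empty or a coset of $B\cap H_n$. So $|\chi_0B\cap H_n|\le|B\cap H_n|$ for every $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{local}
Let $B$ be a group of $y$ characters of $\BZ_p^\times$. Then
\[
\Sigma(B)\le1+\min\Bigl(\frac{y-1}p,\ \log_2y\Bigr).
\]
\end{lemma}

\begin{proof}
Every nontrivial character in $B$ has conductor at least $p$. This gives the first bound.

The subgroups $B_j=\{\chi\in B\mid\fc(\chi)\text{ divides }p^j\}$ increase with $j$. So $B_j\ne B_{j-1}$ for at most $\log_2y$ values of $j\ge1$. For each such $j$ there are fewer than $p^j$ characters of conductor $p^j$, and together they contribute less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{betabound}]
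(i) There are at most $c^2$ primitive characters of conductor at most $c$. So the $j$-th smallest conductor in $A$ is at least $\sqrt j$. Hence $\Sigma(A)\le\sum_{j\le m}j^{-1/2}\le2\sqrt m$.

(ii) Let $A_{\le p}$ be the subgroup of characters in $A$ unramified at all primes greater than $p$. Let $A_{<p}\subset A_{\le p}$ be the subgroup of those also unramified at $p$. Restriction to $\BZ_p^\times$ maps $A_{\le p}$ onto a group $B_p$, with kernel $A_{<p}$. Put $y_p=|B_p|$, so that $\prod_py_p=m$.

The fiber over $\psi\in B_p$ has the form $\psi\chi_0A_{<p}$, where $\chi_0$ is unramified at $p$. By Lemma~\ref{coset}, this fiber contributes at most $\Sigma(A_{<p})/\fc(\psi)$. Thus $\Sigma(A_{\le p})\le\Sigma(A_{<p})\,\Sigma(B_p)$, and by induction
\[
\Sigma(A)\le\prod_p\Sigma(B_p).
\]

Choose $y_0\ge2$ such that $1+\log_2y\le y^\eta$ for all $y\ge y_0$. Then choose $p_0$ such that $1+y_0/p_0\le2^\eta$. By Lemma~\ref{local}, $\Sigma(B_p)\le y_p^\eta$ if $p\ge p_0$, and $\Sigma(B_p)\le y_0\,y_p^\eta$ for every $p$. Therefore $\Sigma(A)\le y_0^{p_0}m^\eta$.
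\end{proof}

\end{document}
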